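\documentclass[leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{hypo}{Hypothesis}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\Large Convex Polygon Placement in Truly Subcubic Time\\ via the Grid Structure of 4-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We study the problem of placing a largest similar copy of a polygon $P$ with $p$ vertices into a convex polygon $Q$ with $q$ vertices. Its fixed-size version was solved in time $\Oh(pq^2)$ by (Chazelle, 1983). Faster algorithms are known when $P$ is very small (Chan and Hair, 2024), but for $p=q=n$ the best bound has remained cubic. The feasible placements form a 4-dimensional polytope whose complexity can indeed be cubic, and (K\"unnemann and Nusser, 2022) asked whether their hardness results for polygon placement extend to convex inputs.

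We break the cubic bound for rational coordinates with $\Oh(\log n)$ bits. For such inputs and every $\eps>0$, we prove the following.
\begin{itemize}[noitemsep]
\item \emph{(placement:)} The largest copy of $P$ that can be rotated and translated into a convex $Q$ can be computed exactly in expected time $\Oh(pq^{27/14}(p+q)^\eps)$. This is $\Oh(n^{2.929})$ for $p=q=n$. The exponent of $p$ is optimal under the Orthogonal Vectors Hypothesis.
\item \emph{(convex maximization:)} A convex quadratic function can be maximized over \emph{any} polytope in $\RR^4$ with $n$ facets in expected time $\Oh(n^{27/14+\eps})$, although there may be $\Theta(n^2)$ vertices. In particular, a largest empty ball among $n$ points in $\RR^3$ can be found in truly subquadratic time.
\item \emph{(structure:)} A simple 4-polytope with $n$ facets has $\Oh(n^{3/2+\eps})$ two-dimensional faces that are not quadrilaterals. The exponent $3/2$ is that of a construction of (Nevo, Santos, and Wilson, 2016).
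\end{itemize}
The structural result drives the algorithms: almost all vertices of a 4-polytope of quadratic complexity lie in large grids, and a grid can be searched without listing its vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

How large a copy of a given polygon $P$ can be cut out of a convex polygon $Q$, if we may rotate and translate it freely? This is one of the oldest placement problems in computational geometry. Let $p$ and $q$ denote the numbers of vertices of $P$ and $Q$. Chazelle~\cite{Cha83} decides in time $\Oh(pq^2)$ whether a congruent copy fits, and Agarwal, Amenta, and Sharir~\cite{AAS98} find the largest similar copy in time $\Oh(pq^2\log q)$. Chan and Hair~\cite{CH24} obtain time $\Oh(p^{\Oh(1/\eps)}q^{1+\eps})$, which is an improvement when $p$ is at most a small power of $q$. For two polygons with $n$ vertices each, no truly subcubic algorithm was known.

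There is a natural explanation for this. The feasible similarities form a convex polytope in $\RR^4$, over which we have to maximize a convex quadratic function. The polytope has complexity $\Theta(pq^2)$ in the worst case~\cite{AAS98}, and a convex function may have many local maxima. As Chan and Hair point out, no general technique was known for maximizing a convex function over an intersection of halfspaces in constant dimension faster than by constructing the intersection. The same obstacle arises for the largest empty ball among $n$ points in $\RR^3$, where the standard solution inspects a Voronoi diagram with up to $\Theta(n^2)$ vertices.

K\"unnemann and Nusser~\cite{KN22} asked whether the high running times of placement algorithms are necessary. For non-convex polygons they gave reductions from $k$SUM in which $k$ grows with the number of degrees of freedom, reaching a cubic bound for similarities. They left the convex cases open. Do we really have to inspect all extreme placements when $Q$ is convex? We show that we do not, provided that the coordinates have $\Oh(\log n)$ bits. The reason is a structural property of general 4-polytopes.

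\paragraph{Further Related Work.}
For convex $P$ and non-convex $Q$, the largest copy can be found in time roughly $p^2q^2$~\cite{AAS99}. Barequet and Har-Peled~\cite{BH01} reduce 3SUM to the containment problem for two convex polygons, and Abrahamsen et al.~\cite{ABB26} give further $k$SUM reductions for non-convex polygons. The 3SUM Hypothesis has since been refuted~\cite{AV26}, as has the $k$SUM Hypothesis for all odd $k$~\cite{CIMY26}. This removes evidence of hardness, but it does not yield placement algorithms, and we make no use of these results. Fischer~\cite{Fis26} recovers many geometric lower bounds from a different hypothesis. The bounds of~\cite{BH01,KN22} are not among them.

On the combinatorial side, Ziegler asked whether a simple 4-polytope with $n$ facets can have more than $\Oh(n)$ non-quadrilateral 2-faces. Nevo, Santos, and Wilson~\cite{NSW16} answered this with examples that have $\Theta(n^{3/2})$ triangles. They also built polyhedral 3-spheres with $n$ vertices and $\Omega(n^2)$ non-simplicial facets, and left open Erickson's conjecture that convex 4-polytopes cannot achieve this.

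\subsection{Our Results and Technical Overview}

In an instance of size $n$, we call a rational number \emph{short} if its numerator and denominator are bounded by $n^{\Oh(1)}$ in absolute value. Our upper bounds assume short input. The exponent hidden in this assumption is arbitrary and affects only the constant factors. Throughout, $\eps>0$ is an arbitrarily small constant.

\begin{thm}\label{thm:placement}
Let $P$ be a polygon with $p$ vertices and $Q$ a convex polygon with $q$ vertices, with short coordinates. We can compute a largest copy of $P$ that can be rotated and translated into $Q$ in expected time $\Oh(pq^{27/14}(p+q)^\eps)$.
\end{thm}

The algorithm is exact and always correct. Since $Q$ is convex, it also decides Chazelle's fixed-size problem. A simple reduction shows that its dependence on $p$ is essentially optimal, and it restores the quadratic lower bound that previously rested on 3SUM.

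\begin{thm}\label{thm:OV}
Assuming the OV Hypothesis, for no $\eps,c>0$ can we decide in time $\Oh((pq)^{1-\eps})$ or $\Oh(p^{1-\eps}q^c)$ whether a convex polygon $P$ can be rotated and translated into a convex polygon $Q$, even for short coordinates.
\end{thm}

\paragraph{Convex Maximization in Four Dimensions.}
Theorem~\ref{thm:placement} follows from $\Oh(p)$ applications of the following result.

\begin{thm}\label{thm:max}
Let $K\subseteq\RR^4$ be a non-empty polytope given by $n$ linear inequalities, and let $f$ be a convex polynomial of degree at most two, all with short coefficients. We can compute a point of $K$ that maximizes $f$ in expected time $\Oh(n^{27/14+\eps})$.
\end{thm}

\begin{cor}\label{cor:ball}
Given $n$ points in $\RR^3$ with short coordinates, we can compute a largest empty ball centered in their convex hull in expected time $\Oh(n^{27/14+\eps})$.
\end{cor}

To see why this might be possible, consider the product of two $n$-gons with edges $a_1,\dots,a_n$ and $c_1,\dots,c_n$. Its $n^2$ vertices form a grid, in which vertex $(i,j)$ is the intersection of the plane $a_i\cap a_{i+1}$ with the plane $c_j\cap c_{j+1}$. Finding the best vertex amounts to finding the best pair from two lists of $n$ planes, and range searching does this in subquadratic time. We show that every 4-polytope with close to $n^2$ vertices looks like such a grid almost everywhere. The following statement is the simplest form of this phenomenon.

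\begin{thm}\label{thm:quads}
A simple 4-polytope given by $n$ inequalities with short coefficients has $\Oh(n^{3/2+\eps})$ two-dimensional faces that are not quadrilaterals.
\end{thm}

\paragraph{Why Grids are Unavoidable.}
What we have to exclude is a third family of facets $b$ that cut thin diagonals out of the grid. This would create about $n^2$ edges $a\cap b\cap c$, no two of them on a common 2-face. Such diagonals do occur in the spheres of~\cite{NSW16}, so the proof must use convexity.

View the facets as points in the dual space. Suppose first that all points $b$ lie in a hyperplane $H$ that separates the points $a$ from the points $c$. Inside $H$ we then have a \emph{three}-dimensional configuration, consisting of the points $b$ and the crossings of the segments $ac$. As convex hulls in $\RR^3$ have linear size, random sampling splits it into about $R$ subproblems. Each involves a $1/R$ fraction of the points $b$ \emph{and} a $1/R$ fraction of the pairs $(a,c)$. This recurrence has exponent $3/2$.

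In general we can only arrange that the points $b$ are near $H$. We push them into $H$, towards a reference point. If this spoils the sampling argument, then we find either a much better reference point or a change of coordinates after which all three families are nearly flat. In the second case any of the three families can play the role of the points $b$. Since the coordinates are short, the reference point can improve only a constant number of times. We give the proof in Sections~\ref{sec:packing} and~\ref{sec:grids}.

\paragraph{Exploring the Polytope.}
The algorithm searches the graph of $K$ and tries to jump over grids of side length up to about $n^{1/4}$. One difficulty is that a suspected grid might be cut by an unrelated facet somewhere in its interior. We never test for this. We check only that the grid is locally convex and that its boundary and its best point are feasible. These checks suffice to show that the convex hull of all points we have accounted for, feasible or not, contains $K$. The details are in Section~\ref{sec:algo}.

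\subsection{Outlook and Open Problems}

For two convex $n$-gons with short coordinates, the optimal exponent now lies between $2$ (under the OV Hypothesis) and $41/14$. We have no reason to believe that the upper bound is tight. Our proof of Theorem~\ref{thm:quads} needs bounded precision, and we do not know whether this theorem or our running times hold for arbitrary real coordinates. It would also be interesting to beat the size of the polytope in higher dimensions, and to improve the bound for convex $P$ and non-convex $Q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

We use the real RAM with constant-degree algebraic operations, as do the data structures cited below. A constant number of arithmetic operations on short numbers gives a short number. In particular, distinct short numbers differ by at least $n^{-\Oh(1)}$. We assume that $n$ is sufficiently large.

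We identify a point $y\in\RR^4$ with $(y,1)\in\RR^5$. A \emph{constraint} is a vector $x\in\RR^5$, standing for the inequality $\ip{x}{y}\ge0$, and $\ip{x}{y}$ is its \emph{slack} at $y$. We write $e=(0,0,0,0,1)$. A 4-dimensional polytope given by constraints is \emph{simple} if exactly four constraints are tight at each vertex. We then identify every face with its set of tight constraints. Thus vertices are quadruples, edges are triples, 2-faces are pairs, and every subset of a vertex is a face. By the Upper Bound Theorem there are $\Oh(n^2)$ vertices.

\subsection{Hardness Assumption}

In the Orthogonal Vectors (OV) problem we are given $A,B\subseteq\{0,1\}^d$ and ask for $a\in A$ and $b\in B$ with no common 1-entry. The following hypothesis is implied by the Strong Exponential Time Hypothesis~\cite{Wil05}; see~\cite{KN22} for this unbalanced formulation. We use it only for Theorem~\ref{thm:OV}.

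\begin{hypo}[OV Hypothesis]
For all $\alpha,\eps>0$, instances with $|A|=\Theta(|B|^\alpha)$ cannot be solved in time $\Oh((|A||B|)^{1-\eps}\mathrm{poly}(d))$.
\end{hypo}

\subsection{Basic Geometric Facts}

\begin{fact}[Nets for halfspaces~\cite{HW87}]\label{fact:net}
Draw $R\ge2$ independent points from a distribution on $\RR^3$. With probability at least $9/10$, every open halfspace that contains none of them has measure $\Oh((\log R)/R)$.
\end{fact}

\begin{fact}[Membership queries~\cite{Mat92,Mat93}]\label{fact:member}
Let $n\le s\le n^2$. We can preprocess $n$ halfspaces in $\RR^4$ in time $\Oh(s^{1+\eps})$ so that, in time $\Oh(n^{1+\eps}/\sqrt s)$, we can find a halfspace violated by a query point or report that there is none.
\end{fact}

\begin{fact}[Offline semialgebraic range searching~\cite{AAEKS,KS21}]\label{fact:range}
Let $\Pi$ be a semialgebraic predicate of constant complexity on $\RR^t\times\RR^t$. Given two sets of $m$ points in $\RR^t$, we can find a pair that satisfies $\Pi$, or report that there is none, in expected time $\Oh(m^{2t/(t+1)+\eps})$.
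\end{fact}

The next lemma is the usual decomposition behind random sampling for three-dimensional convex hulls~\cite{CS89}.

\begin{lem}\label{lem:cover}
For every non-empty set $S$ of at most $m$ points in $\RR^3$, there are $\Oh(m)$ triples of open halfspaces, all disjoint from $S$, such that every open halfspace disjoint from $S$ is contained in the union of one triple.
\end{lem}
\begin{proof}
Let $h(w)=\max_{s\in S}\ip{w}{s}$. Refine the normal fan of $\conv S$ by the coordinate octants and triangulate it. By planarity we get $\Oh(m)$ simplicial cones, and $h$ is linear on each. For the cone spanned by $w_1,w_2,w_3$, take the halfspaces $\{y:\ip{w_i}{y}>h(w_i)\}$. If $w$ lies in this cone and $y$ lies in none of the three halfspaces, then $\ip{w}{y}\le h(w)$.
\end{proof}

\section{OV Lower Bound for Convex Polygons}\label{sec:OV}

We encode OV as a one-dimensional translation problem, in the spirit of~\cite{KN22}, and wrap it around a circle, following~\cite{BH01}.

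\begin{proof}[Proof of Theorem~\ref{thm:OV}]
Index the vectors $a_i\in A$ and $b_j\in B$ from $0$, and the coordinates from $1$ to $d$. We may assume that $|A|\ge2$, that no vector is zero, and that every coordinate is used. Put $N=|A||B|$, $Z=4N$ and $L=10(d+2)Z$. On the circle $\RR/L\mathbb{Z}$, consider the points
\[
S=\{0,(d+1)Z\}\cup\{kZ-i: a_i[k]=1\}.
\]
Whenever $b_j[k]=1$, we make the open arc of radius $3/4$ around $kZ+|A|j$ an \emph{obstacle}. One further large obstacle is the complement of $[-1/4,(d+1)Z+N-3/4]$.

Suppose that $a_i$ and $b_j$ are orthogonal, and shift $S$ by $s=i+|A|j$. An equality $kZ-i'+s=k'Z+|A|j'$ forces $k=k'$, $i=i'$ and $j=j'$. Hence no shifted point is the center of a small obstacle, and all shifted points have distance at least $1/4$ from all obstacles.

Suppose that there is no orthogonal pair. We claim that every real shift $s$ moves some point to depth at least $1/4$ inside an obstacle. The points $0$ and $(d+1)Z$ and the large obstacle ensure this unless $s\in(-1/2,N-1/2)$. In that case, write an integer nearest to $s$ as $i+|A|j$, and choose $k$ with $a_i[k]=b_j[k]=1$. Then $kZ-i+s$ is within $1/2$ of the center $kZ+|A|j$.

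Now map each $x$ to the two antipodal points $\pm(\cos(\pi x/L),\sin(\pi x/L))$. Let $P$ be the convex hull of the image of $S$. Every obstacle becomes two antipodal arcs, whose chords bound a slab. Let $Q$ be the intersection of these slabs with $[-2,2]^2$. Both polygons are convex and symmetric about the origin. If a rotated copy of $P$ fits with translation $t$, then it also fits with $-t$, and hence with translation $0$.

Thus $P$ fits with margin $\Omega(L^{-2})$ if there is an orthogonal pair. Otherwise every rotation violates a slab by $\Omega(L^{-2})$. We can therefore round the points and slabs, symmetrically, to short coordinates. Since $p=\Oh(|A|d)$ and $q=\Oh(|B|d)$, the first bound follows. For the second, take $\alpha\ge2c/\eps$.
\end{proof}

\section{Packing Bound for Edges of 4-Polytopes}\label{sec:packing}

In this section we prove the combinatorial core of our results.

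\begin{thm}\label{thm:packing}
Let $K$ be a simple 4-polytope given by $n$ short constraints. Let $\mathcal T$ be a set of edges of $K$, no two of which lie on a common 2-face. Then $|\mathcal T|=\Oh(n^{3/2+\eps})$.
\end{thm}

\subsection*{Setup.}
The members of $\mathcal T$ are triples of constraints, and any two share at most one constraint. For $T\in\mathcal T$, let $y_T$ be the midpoint of the edge $T$. Then $\ip{x}{y_T}\ge0$ for every constraint $x$, with equality exactly if $x\in T$. Choose a short interior point $u$ of $K$, and scale all constraints so that $\ip xu=1$. All slacks at the points $y_T$ are short.

Fix a small constant $\gamma>0$. Let $\delta=\Theta(n^{-\gamma})$ be a power of two, and let $R=\lceil n^{\gamma^2}\rceil$. In this section, the exponents hidden in the word ``short'' and in $n^{\Oh(1)}$ do not depend on $\gamma$.

A \emph{system} is a non-empty set $X\subseteq\mathcal T$ with an ordering $(a,b,c)$ of each triple, such that the \emph{classes} $A$, $B$, $C$ of first, second and third entries are disjoint. Its \emph{volume} and \emph{density} are
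\[
V(X)=|A||B||C|\qquad\text{and}\qquad\mu(X)=|X|/\sqrt{V(X)}.
\]
We use two simple observations. Keeping a fraction $\lambda$ of the triples leaves a system of density at least $\lambda\mu(X)$. If all triples share a constraint, then their other entries are distinct, so $\mu(X)=1$.

We call a system \emph{$B$-flat} if there are vectors $u,z\in\RR^5$ with $\ip xu=1$ for all its constraints, and
\[
\ip az\ge1,\qquad|\ip bz|\le\delta,\qquad\ip cz\le-1\qquad\text{for all }a\in A,\ b\in B,\ c\in C.
\]
We define $A$-flat and $C$-flat systems by permuting the classes. Our plan is to start from a $B$-flat system and pass to smaller and smaller subsystems, losing little density, until all triples share a constraint.

\begin{lem}\label{lem:start}
If $\mathcal T\ne\emptyset$, there is a $B$-flat system, with short $u$ and $z$, of density $\Omega\bigl(|\mathcal T|\sqrt\delta/(n^{3/2}\log n)\bigr)$.
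\end{lem}
\begin{proof}
Choose a short $z_0$ such that the heights $h(x)=\ip x{z_0}$ of the facets are distinct. Some vector $(1,t,\dots,t^4)$ with an integer $1\le t\le4n^2$ will do. Order each triple so that $h(a)>h(b)>h(c)$. After possibly negating $z_0$, at least half of the triples satisfy $h(a)-h(b)\le h(b)-h(c)$. Among these, a fraction $\Omega(1/\log n)$ has $h(a)-h(b)\in[2d,4d)$ for the same power of two $d$. Keep only those.

Cut the real line at the multiples of $\delta d$. For each resulting interval $I=[t,t+\delta d)$, let $X_I$ consist of the triples with $h(b)\in I$. If non-empty, this is a $B$-flat system with $z=(z_0-tu)/d$. The classes $B_I$ are disjoint, and each constraint lies in $\Oh(1/\delta)$ of the classes $A_I$. By Cauchy--Schwarz,
\[
\sum_I\sqrt{V(X_I)}\le\sqrt n\Bigl(\sum_I|A_I|\Bigr)^{1/2}\Bigl(\sum_I|B_I|\Bigr)^{1/2}=\Oh(n^{3/2}/\sqrt\delta).
\]
Hence some $X_I$ has the claimed density.
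\end{proof}

\subsection*{Reducing the Volume.}
The next lemma pushes $B$ into a hyperplane. The error it makes is controlled by the slack of a reference constraint $x_0$.

\begin{lem}[Flattening Lemma]\label{lem:flatten}
Let $X$ be a subsystem of a $B$-flat system $X_0$. Let $x_0$ belong to the first or third class of $X_0$, and let $D>0$ satisfy $\ip{x_0}{y_T}\le D$ for all $T\in X$. Call a constraint $x$ \emph{close} to $T$ if $\ip x{y_T}\le4\delta D$. For independent uniformly random $T$ and $(a',b',c')$ in $X$, let $\pi_A,\pi_B,\pi_C$ be the probabilities that $a',b',c'$, respectively, are close to $T$. If
\[
\pi_A+\pi_B+\pi_C\le\frac1{10R},
\]
then there is a system $X'\subseteq X$ with $V(X')\le V(X)/R$ and $\mu(X')=\Omega(\mu(X)/\log^2n)$.
\end{lem}
\begin{proof}
Let $A,B,C$ be the classes of $X$. By symmetry, assume $\ip{x_0}z\ge1$. Consider the three-dimensional affine space
\[
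H=\{s\in\RR^5:\ip su=1,\ \ip sz=\delta\}.
\]
For $(a,c)\in A\times C$, let $s_{ac}$ be the point where the segment from $a$ to $c$ meets $H$. For $b\in B$, let $s_b$ be the point where the segment from $b$ to $x_0$ meets $H$. Then $s_b=(1-\lambda)b+\lambda x_0$ with $0\le\lambda\le2\delta$.

\emph{Sampling.} On each class, use the distribution of the corresponding entry of a uniformly random triple of $X$. Draw $a'\in A$, $b'\in B$ and $c'\in C$ \emph{independently}, and repeat this $R$ times. Let $S$ consist of the resulting points $s_{a'c'}$ and $s_{b'}$, two from each round. Call $T\in X$ \emph{bad} if one of the drawn constraints is close to it. The expected fraction of bad triples is at most $1/10$. By Markov's inequality and Fact~\ref{fact:net}, we can fix a sample with the following two properties. At most $\frac3{10}|X|$ triples are bad. Every open halfspace of $H$ that avoids $S$ contains a random $s_{b'}$, and likewise a random $s_{a'c'}$, with probability $\Oh((\log n)/R)$.

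Call $a\in A$ \emph{rare} if its probability is less than $1/(10|A|)$, and similarly for $B$ and $C$. Discard the bad triples and the triples with a rare entry. At least $\frac4{10}|X|$ triples remain. From now on we consider only constraints that are not rare. An open halfspace that avoids $S$ then contains $s_b$ for $\Oh(|B|(\log n)/R)$ constraints $b$, and it contains $s_{ac}$ for $\Oh(|A||C|(\log n)/R)$ pairs $(a,c)$.

\emph{Grouping the triples.} Let $T=(a,b,c)$ be a remaining triple, and consider the affine function $\varphi(s)=\ip s{y_T}$ on $H$. We have $\varphi(s_{ac})=0$ and $\varphi(s_b)\le2\delta D$. Since $T$ is not bad and $\ip{x_0}{y_T}\ge0$, every $s\in S$ has $\varphi(s)>(1-2\delta)4\delta D\ge2\delta D$. Thus some open halfspace avoids $S$ and contains both $s_{ac}$ and $s_b$. It is covered by one of the $\Oh(R)$ triples of halfspaces from Lemma~\ref{lem:cover}. By the pigeonhole principle, there are open halfspaces $G_1,G_2$ avoiding $S$ such that $\Omega(|X|/R)$ remaining triples have $s_b\in G_1$ and $s_{ac}\in G_2$. Keep these triples.

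\emph{Passing to a product.} Write $G_2=\{s\in H:\ip sw>0\}$, which is possible because $\ip su=1$ on $H$. Then $s_{ac}\in G_2$ if and only if
\[
\frac{\ip aw}{\ip az-\delta}+\frac{\ip cw}{\delta-\ip cz}>0.
\]
Consequently the sets $C_a=\{c:s_{ac}\in G_2\}$ are nested. Group the constraints $a$ with $C_a\ne\emptyset$ by the value of $\lfloor\log_2|C_a|\rfloor$. Each group $A'$ satisfies
\[
|A'|\cdot\Bigl|\bigcup_{a\in A'}C_a\Bigr|\le2\sum_{a\in A'}|C_a|=\Oh(|A||C|(\log n)/R).
\]
Let $X'$ consist of the kept triples in the most popular of the $\Oh(\log n)$ groups. Then $|X'|=\Omega(|X|/(R\log n))$ and $V(X')=\Oh(V(X)(\log^2n)/R^2)$. Both claims follow.
\end{proof}

\subsection*{Making All Classes Flat.}
In a $B$-flat system, each of $A$ and $C$ can be separated from the other two classes by a hyperplane. If this is also true of $B$, then we can give the three classes symmetric roles.

\begin{lem}[Separation Lemma]\label{lem:separate}
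Let $X$ be a $B$-flat system whose constraints and vectors $u,z$ are short. Suppose that a short vector $v$ satisfies $\ip bv<0$ for all $b\in B$ and $\ip xv>0$ for all $x\in A\cup C$. Then there is a system $X'\subseteq X$ with $|X'|=\Omega((\delta/\log n)^6|X|)$ that is $A$-flat, $B$-flat and $C$-flat, after we multiply each constraint by a factor between $n^{-\Oh(1)}$ and $n^{\Oh(1)}$.
\end{lem}
\begin{proof}
Write $z_x=\ip xz$ and $v_x=\ip xv$. For $T=(a,b,c)$, let $M_T$ be the matrix with rows $(1,z_x,v_x)$ for $x=a,b,c$. Put $\kappa=\delta/100$. Classify each of the six non-constant entries by its sign and, unless it is zero, by its absolute value up to a factor $1+\kappa$. As the entries are short, there are $\Oh(((\log n)/\delta)^6)$ types of matrices. Let $X'$ be the set of triples of the most popular type, and fix the matrix $M$ of one of them. We have
\[
\det M=(-v_bz_c-z_av_c+z_av_b+v_az_c)+(z_bv_c-z_bv_a).
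\]
The first four terms are all negative. The last two are, in absolute value, at most $\delta|z_av_c|$ and $\delta|v_az_c|$. Hence $|\det M|$ is at least half the largest absolute value of a term.

Apply linear programming duality to the assignment problem whose weights are $\log|M_{ij}|$ for the non-zero entries. It yields positive diagonal matrices $D_1,D_2$ such that all entries of $M'=D_1MD_2$ have absolute value at most $1$, and some term of $\det M'$ has absolute value $1$. In a basic dual solution, every diagonal entry is a product of $\Oh(1)$ numbers $|M_{ij}|^{\pm1}$, and so it is short. Diagonal scaling multiplies all terms of the determinant by the same factor. Thus $|\det M'|\ge1/2$, and all entries of $M'^{-1}$ have absolute value at most $4$.

For $T\in X'$, the matrix $D_1M_TD_2$ differs from $M'$ by at most $\kappa$ in each entry. Therefore $D_1M_TD_2M'^{-1}$ differs from the identity by at most $12\kappa$ in each entry. Scale the three classes by the diagonal entries of $D_1$, and let $w_A,w_B,w_C$ be the columns of the $5\times3$ matrix $(u\ z\ v)D_2M'^{-1}$. For every constraint $x$ of $X'$ and every class $F$, the value $\ip x{w_F}$ is now within $12\kappa$ of $1$ if $x\in F$, and within $12\kappa$ of $0$ otherwise.

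Finally, put $u'=w_A+w_B+w_C$ and divide each constraint $x$ of $X'$ by $\ip x{u'}\in[1-36\kappa,1+36\kappa]$. The vectors $u'$ and $2(w_A-w_C)$ show that $X'$ is $B$-flat. The other two classes are symmetric.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We shrink the system of Lemma~\ref{lem:start} in at most two phases. In each phase, let $X_0$ be the system at its start. We maintain a system $X\subseteq X_0$, a constraint $x_0$ of $X_0$, and a power of two $D$ with
\[
\ip{x_0}{y_T}\le D\qquad\text{for all }T\in X.
\]
At the start of a phase, $x_0$ is any member of the first class and $D=n^{\Oh(1)}$. We stop the whole process as soon as $D$ is smaller than all positive slacks. At that point every triple contains $x_0$, and so $\mu(X)=1$.

There are two kinds of steps. A \emph{volume step} replaces $X$ by the system from Lemma~\ref{lem:flatten}. A \emph{precision step} takes a constraint $x$ that is close to at least $|X|/(50R)$ triples, keeps only these triples, and replaces $(x_0,D)$ by $(x,4\delta D)$.

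\emph{Phase 1.} Here $X_0$ is $B$-flat, and we keep $x_0$ in its first or third class. If $\pi_A+\pi_B+\pi_C\le1/(10R)$, we make a volume step. Otherwise, if $\pi_A$ or $\pi_C$ exceeds $1/(50R)$, then by averaging we can make a precision step with some $x\in A\cup C$. In the remaining case,
\[
\pi_B-\pi_A-\pi_C>\frac1{10R}-\frac4{50R}=\frac1{50R}.
\]
Hence there is a $T\in X$ such that for at least $|X|/(50R)$ triples $(a',b',c')$, the constraint $b'$ is close to $T$ while $a'$ and $c'$ are not. Keep these triples. Choose a short $\theta>4\delta D$ that is smaller than every slack at $y_T$ exceeding $4\delta D$. The vector $v=y_T-\theta u$ satisfies the hypothesis of Lemma~\ref{lem:separate}. We apply this lemma and start Phase~2. After the rescaling, all positive slacks still lie between $n^{-\Oh(1)}$ and $n^{\Oh(1)}$.

\emph{Phase 2.} Now all three classes of $X_0$ are flat. Wherever $x_0$ lies, we can let a different class play the role of $B$ in Lemma~\ref{lem:flatten}. If $\pi_A+\pi_B+\pi_C\le1/(10R)$, we make a volume step. Otherwise one of the three probabilities exceeds $1/(30R)$, and we make a precision step.

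\emph{The total loss.} Volumes lie between $1$ and $n^3$ and never increase. So there are at most $3/\gamma^2$ volume steps, each losing a factor $\Oh(\log^2n)$ in density. Each precision step multiplies $D$ by $4\delta=\Oh(n^{-\gamma})$. So there are $\Oh(1/\gamma)$ precision steps, each losing a factor at most $50R$. In particular, the process stops. The change of phase loses a factor $\Oh(R((\log n)/\delta)^6)$. As the final density is $1$, the initial density is at most
\[
(\log n)^{\Oh(1/\gamma^2)}\cdot(50R)^{\Oh(1/\gamma)}\cdot\delta^{-6}=n^{\Oh(\gamma)}.
\]
Lemma~\ref{lem:start} now gives $|\mathcal T|\le n^{3/2+\Oh(\gamma)}$, and we choose $\gamma$ small enough.
\end{proof}

\section{Grid Structure of 4-Polytopes}\label{sec:grids}

Let $K$ be a simple 4-polytope given by $n$ short constraints. We now use the planarity of its facets to turn Theorem~\ref{thm:packing} into a local description of $K$.

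Fix a maximal set of edges, no two of which lie on a common 2-face. Call a 2-face \emph{heavy} if it contains one of these edges, and \emph{light} otherwise. There are $h=\Oh(n^{3/2+\eps})$ heavy faces, and by maximality every edge of $K$ lies on a heavy face. \emph{Mark} one vertex on each heavy face. These choices are used only in the analysis, and the algorithm does not need to know them.

A vertex is \emph{regular} if exactly two of its six pairs of constraints are heavy and these two pairs are disjoint. It is \emph{plain} if it is regular and unmarked, and each of its four light faces is a quadrilateral with only regular vertices.

\begin{lem}\label{lem:plain}
All but $\Oh(h)$ light faces are quadrilaterals, and all but $\Oh(h)$ vertices are plain.
\end{lem}
\begin{proof}
Each facet $x$ is a 3-polytope, so the adjacency graph of its 2-faces is planar. Let $h_x$ be the number of heavy faces of $x$. Then $\sum_xh_x=2h$.

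Among the four constraints of a vertex, every triple contains a heavy pair. If the heavy pairs are disjoint, they must therefore form a perfect matching. Hence an irregular vertex has two heavy pairs $\{x,x'\}$ and $\{x,x''\}$. It is then an endpoint of the edge shared by two heavy faces of the facet $x$. By planarity, $x$ has at most $3h_x$ such edges. So there are $\Oh(h)$ irregular vertices.

Next, let $\{a,c\}$ be a light face. For each of its edges $\{a,c,x\}$, one of $\{a,x\}$ and $\{c,x\}$ is heavy. If the face has $k\ge5$ edges, then within one of the facets $a$ and $c$ it has at least $\lceil k/2\rceil\ge3$ heavy neighbors. In a facet $x$, consider the bipartite planar graph between the heavy faces and the $\ell$ light faces that have at least three heavy neighbors. Its number of edges lies between $3\ell$ and $2(h_x+\ell)$, and hence is at most $6h_x$. Thus the light faces with at least five edges have $\Oh(h)$ vertices in total.

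The light faces with at most four edges that contain an irregular vertex also have $\Oh(h)$ vertices in total, since each vertex lies on six 2-faces. Any other light face $\{a,c\}$ has at most four edges and only regular vertices. Along its boundary, the edges with $\{a,x\}$ heavy alternate with the edges with $\{c,x\}$ heavy. It is therefore a quadrilateral. As at most $h$ vertices are marked, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quads}]
There are $h=\Oh(n^{3/2+\eps})$ heavy faces, and Lemma~\ref{lem:plain} bounds the light faces that are not quadrilaterals.
\end{proof}

\subsection*{Grids.}
Let $v$ be any vertex, and split its constraints into two pairs $(a_0,a_1)$ and $(c_0,c_1)$. Listing the edges of the polygon $\{a_0,a_1\}$ in cyclic order extends $c_0,c_1$ to a periodic sequence $(c_j)_{j\in\mathbb Z}$ of constraints. In the same way, the polygon $\{c_0,c_1\}$ gives a sequence $(a_i)_{i\in\mathbb Z}$. Define
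\[
v[i,j]=\{a_i,a_{i+1},c_j,c_{j+1}\}.
\]
The \emph{grid of radius $r$} at $v$ is the array of all $v[i,j]$ with $|i|,|j|\le r$. Its \emph{rows} are obtained by fixing $i$. Entries with $|i|,|j|<r$ are \emph{inner}, and the others form the \emph{boundary}. The entries $v[i,0]$ and $v[0,j]$ are vertices of $K$, but the other entries need not be.

At each regular vertex we fix one splitting into its two heavy pairs. Its grid is \emph{genuine} if every entry $v[i,j]$ is a regular vertex with heavy pairs $\{a_i,a_{i+1}\}$ and $\{c_j,c_{j+1}\}$. It is \emph{plain} if, in addition, all entries are plain vertices.

\begin{lem}[Extension Lemma]\label{lem:extend}
If the grid of radius $r\ge0$ at $v$ is plain, then its $(2r+1)^2$ entries are distinct, and the grid of radius $r+1$ at $v$ is genuine.
\end{lem}
\begin{proof}
The entries $v[0,j]$ are consecutive vertices of a heavy face, and they avoid its marked vertex. So they are distinct, and the same holds for the entries $v[i,0]$. Every $a_i$ in the grid differs from every $c_j$, as the two occur together in some vertex. Hence $v[i,j]$ determines $i$ and $j$.

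Consider a plain vertex $\{a,a',c,c'\}$ with heavy pairs $\{a,a'\}$ and $\{c,c'\}$. Let $\{a',a'',c,c'\}$ and $\{a,a',c',c''\}$ be its neighbors on the light face $\{a',c'\}$. They are regular, so $\{a',a''\}$ and $\{c',c''\}$ are heavy. This face is a quadrilateral, so its fourth vertex is $\{a',a'',c',c''\}$, which is regular as well.

By definition, $v[r+1,0]$ is a neighbor of $v[r,0]$. Applying the previous paragraph at $v[r,0],v[r,\pm1],\dots$ shows that all $v[r+1,j]$ with $|j|\le r$ are regular vertices with the required heavy pairs. The other three sides are symmetric. One more application at each corner completes the grid.
\end{proof}

\section{Algorithm for Scaling, Translation, and Rotation}\label{sec:algo}

We first derive the two applications from Theorem~\ref{thm:max}, and then spend the rest of the section on its proof. The first reduction uses Baird's representation of similarities~\cite{Bai85}, as do Agarwal, Amenta, and Sharir~\cite{AAS98}.

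\begin{proof}[Proof of Theorem~\ref{thm:placement}]
Since $Q$ is convex, we may replace $P$ by its convex hull. If $q\le(p+q)^\eps$, the algorithm of~\cite{AAS98} is fast enough. Otherwise all coordinates are short also in terms of $q$.

Write a similarity as $x\mapsto wx+t$ with $w,t\in\mathbb C$. It maps $P$ into $Q$ if and only if $\ip{\nu}{wx+t}\le\beta$ for every vertex $x$ of $P$ and every edge inequality $\ip{\nu}{\cdot}\le\beta$ of $Q$. These conditions are linear in $(w,t)\in\RR^4$, and we want to maximize $|w|^2$.

For a fixed edge of $Q$, only a vertex of $P$ that maximizes $\ip{\nu}{wx}$ matters. It depends only on the direction of $w$, and it changes when $w$ turns an outer normal of $P$ into the direction of $\nu$. This gives $pq$ events, whose directions have short coordinates. Sort them, and cut the $w$-plane at every $q$-th event and along the coordinate axes. We obtain $\Oh(p)$ closed convex sectors, each with at most $q$ events in its interior. Within a sector, at most $2q$ of the inequalities imply all the others, and one sweep finds these lists. Together with the two inequalities of the sector, each list defines a non-empty bounded polytope. We apply Theorem~\ref{thm:max} to each of them.
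\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Let $x_1,\dots,x_n$ be the points. Compute their convex hull, which has $\Oh(n)$ facets. Consider all $(x,s)\in\RR^3\times\RR$ such that $x$ lies in the hull and $2\ip x{x_i}-|x_i|^2\le s\le M$ for all $i$, where $M$ is a sufficiently large short number. For fixed $x$, the maximum of $|x|^2-s$ is $\min_i|x-x_i|^2$. So it suffices to maximize this convex function over the polytope.
\end{proof}

\subsection*{Preprocessing.}
We first make $K$ simple, using the perturbation of Emiris and Canny~\cite{EC95}. Add the constraints of a short box around $K$. Then add $\eta e+\eta'(j,j^2,\dots,j^5)$ to the $j$-th constraint, where first $\eta$ and then $\eta'$ are chosen as sufficiently small inverse polynomials in $n$. The new polytope $K'$ is bounded and contains $K$ in its interior. Its points violate the old constraints by at most $2\eta$. The determinant of any five new constraints is a polynomial in $\eta'$ with short coefficients, whose leading coefficient is a non-zero Vandermonde determinant. Hence it does not vanish, and $K'$ is simple.

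Suppose that $y'$ maximizes $f$ over $K'$. By Hoffman's error bound~\cite{Hof52} and Cramer's rule, $y'$ is within distance $n^{\Oh(1)}\eta$ of $K$, with an exponent independent of $\eta$. Use linear programming to find a vertex $y$ of $K$ that is extreme in direction $\nabla f(y')$. By convexity,
\[
f(y)\ge f(y')+\ip{\nabla f(y')}{y-y'}\ge\max_Kf-n^{\Oh(1)}\eta.
\]
The values of $f$ at the vertices of $K$ are short, so $y$ is an exact optimum if $\eta$ is small enough. From now on we assume that $K$ is simple.

We build the structure of Fact~\ref{fact:member} with $s=n^{11/6}$, so that a membership query takes time $\Oh(n^{1/12+\eps})$. With $\Oh(\log n)$ queries we can also walk from a vertex along an edge to the next vertex. Indeed, the constraints cross the line of the edge at short parameters. Binary search isolates the first crossing, and a query just beyond it returns the new tight constraint.

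\subsection*{Testing a Grid.}
Consider the grid of radius $r\ge1$ at a vertex $v$, for an arbitrary splitting. Let
\[
\Delta_{ij}(x)=\det(a_i,a_{i+1},c_j,c_{j+1},x).
\]
If $\Delta_{ij}(e)\ne0$, then the four hyperplanes of $v[i,j]$ meet in a single point, which we also call $v[i,j]$. The slack of $x$ at this point is $\Delta_{ij}(x)/\Delta_{ij}(e)$. We \emph{accept} the grid if the following conditions hold.
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item All numbers $\Delta_{ij}(e)$, all $\Delta_{ij}(a_{i+2})$ with $i<r$, and all $\Delta_{ij}(c_{j+2})$ with $j<r$ are non-zero and have the same sign. Here $|i|,|j|\le r$.
\item All boundary points lie in $K$.
\item The grid point that we find when maximizing $f$ over the grid lies in $K$.
\end{enumerate}

Condition (G1) expresses local convexity, a familiar tool for checking convex hulls~\cite{MNS99}. Since $\Delta_{ij}(a_{i+2})=\Delta_{i+1,j}(a_i)$ and $\Delta_{ij}(c_{j+2})=\Delta_{i,j+1}(c_j)$, it is equivalent to the following statement. All grid points are well defined, and of any two adjacent grid points, each strictly satisfies the one constraint of the other that they do not share.

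This has three consequences. First, every genuine grid is accepted. Second, the boundary points of an accepted grid are vertices of $K$. Third, the four constraints of an inner point define a simplicial cone that contains $K$, and its four grid neighbors lie on the four extreme rays of this cone, away from the apex. The inner point itself may be infeasible.

\begin{lem}\label{lem:test}
We can construct and test a grid of radius $r$ with $\Oh(r\log n)$ membership queries and $\Oh(r^{12/7+\eps}\log n)$ additional expected time.
\end{lem}
\begin{proof}
We find the two sequences by walking along $\Oh(r)$ edges. Each determinant in (G1) is the exterior product of a factor that depends only on $i$ and a factor that depends only on $j$. Each factor is a product of two or three vectors in $\RR^5$. If a factor is zero, we reject. Otherwise, up to positive scaling, it is an oriented subspace of dimension two or three. Such subspaces are described by six parameters in one of $\Oh(1)$ standard charts. For each pair of charts, Fact~\ref{fact:range} with $t=6$ tells us which signs occur.

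Likewise, $f(v[i,j])\ge\tau$ is a semialgebraic predicate in the two subspaces spanned by $a_i,a_{i+1}$ and by $c_j,c_{j+1}$. The values $f(v[i,j])$ are short. So a binary search over $\tau$ finds an exact maximizer with $\Oh(\log n)$ applications of Fact~\ref{fact:range}. Conditions (G2) and (G3) then take $\Oh(r)$ membership queries.
\end{proof}

We also need to remember which vertices an accepted grid accounts for, without listing them. Consider a row $i$ with $|i|<r$. Its endpoints $v[i,-r]$ and $v[i,r]$ are vertices of the 2-face $F=\{a_i,a_{i+1}\}$. The \emph{arc} of the row is the open part of the boundary of $F$ that starts at $v[i,-r]$, leaves along the edge defined by $c_{-r+1}$, and ends at $v[i,r]$. It is empty if the endpoints coincide. In a plain grid, Lemma~\ref{lem:extend} shows that the arcs contain all inner points.

\begin{lem}\label{lem:arc}
In an accepted grid, the arc of a row is contained in the convex hull of the points of that row.
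\end{lem}
\begin{proof}
We work in the plane of $F$, where each $c_j$ defines a halfplane containing $F$. View the row as a polygonal path. By (G1), at $v[i,j]$ it follows the boundary of the wedge defined by $c_j$ and $c_{j+1}$. Orient the plane so that the halfplane of the first segment lies to the left of the path. Then the same holds for every segment, and the path always turns left. The outer normals of $c_{-r+1},\dots,c_r$ thus rotate counter-clockwise, in steps of less than $\pi$.

The arc also runs counter-clockwise, with its first edge on $c_{-r+1}$ and its last edge on $c_r$. Its normals make less than a full turn. Hence the range swept by the normals of the path contains the range swept by those of the arc.

Let $\ell$ be a linear function. If its maximum over the closed arc is attained at an endpoint, then it is attained at a point of the row. Otherwise the gradient of $\ell$ lies between the normals of two consecutive edges of the arc. So it lies between the normals of $c_j$ and $c_{j+1}$ for some $|j|<r$. Then $v[i,j]$ maximizes $\ell$ over its wedge, which contains $F$. In both cases the maximum of $\ell$ over the row is at least its maximum over the arc.
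\end{proof}

\subsection*{The Search.}
Let $m=\Theta(n^{1/4})$ be a power of two. The search is given in Algorithm~\ref{alg:main}.

\begin{algorithm}
\begin{algorithmic}[1]
\Function{Maximize}{$K,f$}
\State Put an arbitrary vertex of $K$ into a queue
\While{the queue is not empty}
  \State Remove a vertex $v$ from the queue
  \If{$v$ is not yet a center and lies on no stored arc}
    \State Declare $v$ a \emph{center}, and enqueue its four neighbors
    \For{each of the three splittings of $v$ and each $r\in\{1,2,4,\dots,m\}$}
      \If{the grid of radius $r$ at $v$ is accepted}
        \State Record its maximizer, enqueue its boundary points, and store its arcs
      \EndIf
    \EndFor
  \EndIf
\EndWhile
\State \Return the best point that was enqueued or recorded
\EndFunction
\end{algorithmic}
\caption{Maximizing a convex quadratic function $f$ over a simple 4-polytope $K$}
\label{alg:main}
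\end{algorithm}

\begin{lem}\label{lem:correct}
Algorithm~\ref{alg:main} returns a point of $K$ that maximizes $f$.
\end{lem}
\begin{proof}
The algorithm terminates because each vertex becomes a center at most once. Let $W$ consist of all enqueued vertices and all points of all accepted grids. By (G2) and (G3), the returned point lies in $K$ and maximizes $f$ over $W$. Since $f$ is convex, it suffices to prove $K\subseteq\conv W$.

Suppose not. Then some linear function $\ell$ has $\max_K\ell>\max_W\ell$. After a small perturbation, $\ell$ has a unique maximizer $w$ in $W$. If $w$ is a center or an inner point of an accepted grid, then its four neighbors belong to $W$ and span a cone at $w$ that contains $K$. This gives $\max_K\ell\le\ell(w)$, a contradiction.

Otherwise $w$ was enqueued and then dropped because it lay on a stored arc. By Lemma~\ref{lem:arc}, it is a convex combination of the points of the corresponding row. By uniqueness, it is one of these points. As the arc is open, $w$ is not an endpoint of the row. So it is an inner point after all.
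\end{proof}

\begin{lem}\label{lem:centers}
The number of centers is $\Oh(h\log n+n^2/m^2)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:plain}, only $\Oh(h)$ centers are not plain. For a plain center $v$, let $r(v)$ be the largest $r\le m$ for which the grid of radius $r$ at $v$ is plain.

Suppose that a vertex $w$ occurs in a genuine grid at $v$. The row and column through $w$ walk around the two heavy faces of $w$. So, up to reflection and transposition, this grid consists of the entries $w[k,l]$ where $(k,l)$ ranges over a square containing the origin. Call the midpoint of this square the \emph{offset} of $v$ from $w$. The vertex $w$ and the offset determine $v$.

Let $\rho\ge1$ be a power of two, and let $v\ne v'$ be centers with $r(v),r(v')\ge\rho$. Suppose that both have genuine grids of radius at least $\rho$ that contain $w$. We claim that their offsets have distance at least $\rho$ in the maximum norm. Otherwise each of them is an inner point of the plain grid of radius $\rho$ at the other. The earlier center would have accepted this grid and stored its arcs, so the later one would not have become a center.

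First consider the centers with $r(v)=m$. By Lemma~\ref{lem:extend}, each of their grids of radius $m$ has more than $m^2$ distinct vertices. By the claim, each vertex of $K$ lies in at most nine of these grids. So there are $\Oh(n^2/m^2)$ such centers.

Now let $r(v)<m$. By Lemma~\ref{lem:extend}, the grid of radius $r(v)+1$ is genuine. As it is not plain, it contains a vertex $w$ that is not plain, and we charge $v$ to $w$. If $\rho\le r(v)<2\rho$, then the offset has norm at most $2\rho$. By the claim, $w$ is charged at most $25$ times for each $\rho$. It is charged at most nine times by centers with $r(v)=0$. Summing over the $\Oh(h)$ vertices that are not plain gives $\Oh(h\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Correctness is Lemma~\ref{lem:correct}. By Lemma~\ref{lem:centers} there are $\Oh(n^{3/2+\eps})$ centers, and each enqueues $\Oh(m)$ vertices and stores $\Oh(m)$ arcs.

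For every 2-face that we encounter, we keep the union of its stored open arcs in a balanced search tree. The vertices of a polygon are cyclically ordered by the normals of their edges, so a comparison takes constant time. Storing an arc, or testing a vertex against the arcs on its six 2-faces, thus takes amortized time $\Oh(\log n)$.

By Lemma~\ref{lem:test}, each center needs $\Oh(m\log n)$ membership queries and $\Oh(m^{12/7+\eps}\log n)$ further expected time. Up to factors $n^{\Oh(\eps)}$, the total expected time is
\[
n^{11/6}+n^{3/2}\bigl(m\cdot n^{1/12}+m^{12/7}\bigr)=\Oh(n^{11/6}+n^{27/14})=\Oh(n^{27/14}).
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{AAEKS22}
\small

\bibitem[AAEKS22]{AAEKS}
P.~K. Agarwal, B.~Aronov, E.~Ezra, M.~J. Katz, and M.~Sharir.
Intersection queries for flat semi-algebraic objects in three dimensions and related problems.
In \emph{SoCG}, 2022. See the appendix of the full version, arXiv:2203.10241.

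\bibitem[AAS98]{AAS98}
P.~K. Agarwal, N.~Amenta, and M.~Sharir.
Largest placement of one convex polygon inside another.
\emph{Discrete Comput. Geom.}, 19:95--104, 1998.

\bibitem[AAS99]{AAS99}
P.~K. Agarwal, B.~Aronov, and M.~Sharir.
Motion planning for a convex polygon in a polygonal environment.
\emph{Discrete Comput. Geom.}, 22:201--221, 1999.

\bibitem[ABB+26]{ABB26}
M.~Abrahamsen, S.~Bhore, M.~Buchin, J.~Conradi, C.~Jin, A.~Nusser, and C.~Rehs.
Algorithms and lower bounds for the maximum overlap of two polygons under translation.
In \emph{SODA}, pages 5624--5640, 2026.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[Bai85]{Bai85}
H.~S. Baird.
\emph{Model-Based Image Matching Using Location}.
MIT Press, 1985.

\bibitem[BH01]{BH01}
G.~Barequet and S.~Har-Peled.
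Polygon containment and translational min-Hausdorff-distance between segment sets are 3SUM-hard.
\emph{Int. J. Comput. Geom. Appl.}, 11:465--474, 2001.

\bibitem[CH24]{CH24}
T.~M. Chan and I.~M. Hair.
Convex polygon containment: Improving quadratic to near linear time.
In \emph{SoCG}, pages 34:1--34:15, 2024.

\bibitem[Cha83]{Cha83}
B.~Chazelle.
The polygon containment problem.
\emph{Advances in Computing Research}, 1:1--33, 1983.

\bibitem[CIMY26]{CIMY26}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu.
3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized.
arXiv:2610.42012, 2026.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem[EC95]{EC95}
I.~Z. Emiris and J.~F. Canny.
A general approach to removing degeneracies.
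\emph{SIAM J. Comput.}, 24:650--664, 1995.

\bibitem[Fis26]{Fis26}
N.~Fischer.
Beyond 3SUM-hardness for geometric problems.
arXiv:2610.32162, 2026.

\bibitem[Hof52]{Hof52}
A.~J. Hoffman.
On approximate solutions of systems of linear inequalities.
\emph{J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries.
\emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem[KN22]{KN22}
M.~K\"unnemann and A.~Nusser.
Polygon placement revisited: (Degree of freedom + 1)-SUM hardness and an improvement via offline dynamic rectangle union.
In \emph{SODA}, pages 3181--3201, 2022.

\bibitem[KS21]{KS21}
M.~J. Katz and M.~Sharir.
Efficient algorithms for optimization problems involving semi-algebraic range searching.
arXiv:2111.02052, 2021.

\bibitem[Mat92]{Mat92}
J.~Matou\v{s}ek.
Reporting points in halfspaces.
\emph{Comput. Geom.}, 2:169--186, 1992.

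\bibitem[Mat93]{Mat93}
J.~Matou\v{s}ek.
Linear optimization queries.
\emph{J. Algorithms}, 14:432--448, 1993.

\bibitem[MNS+99]{MNS99}
K.~Mehlhorn, S.~N\"aher, M.~Seel, R.~Seidel, T.~Schilz, S.~Schirra, and C.~Uhrig.
Checking geometric programs or verification of geometric structures.
\emph{Comput. Geom.}, 12:85--103, 1999.

\bibitem[NSW16]{NSW16}
E.~Nevo, F.~Santos, and S.~Wilson.
Many triangulated odd-dimensional spheres.
\emph{Math. Ann.}, 364:737--762, 2016. arXiv:1408.3501.

\bibitem[Wil05]{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theor. Comput. Sci.}, 348:357--365, 2005.

\end{thebibliography}

\end{document}
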